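\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ricci flat K\"ahler edge metrics]{A short proof of Brendle's theorem on Ricci flat K\"ahler edge metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of S.~Brendle's existence theorem for Ricci flat K\"ahler metrics with bounded curvature and cone angle less than $\pi$ along a smooth divisor. The proof combines classical results for smooth metrics with the maximum principle, and requires no Schauder theory for cone metrics.
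\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth complex hypersurface $\Sigma$ in a compact K\"ahler manifold $(M,\omega_0)$, where $\dim_{\mathbb{C}} M = n$. We write $\Lambda$ for the line bundle defined by $\Sigma$, and $s$ for a holomorphic section of $\Lambda$ with divisor $\Sigma$. Given a Hermitian metric on $\Lambda$ and a number $\beta \in (0,1)$, we put
\[\omega = \omega_0 + \lambda \, \ddb (|s|^{2\beta}),\]
where $\lambda>0$ is a small constant. This is a K\"ahler metric on $M \setminus \Sigma$ with cone angle $2\pi\beta$ along $\Sigma$. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[S.~Brendle \cite{Brendle}]
\label{main.theorem}
Suppose that $\beta \in (0,\frac{1}{2})$ and that $c_1(M) = (1-\beta) \, c_1(\Lambda)$ in $H^{1,1}(M,\mathbb{R})$. Then $M \setminus \Sigma$ carries a K\"ahler metric $\hat{\omega} = \omega + \ddb u$, with $u$ smooth and bounded, such that:
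\begin{itemize}
\item $\hat{\omega}$ is Ricci flat, and its curvature tensor is bounded.
\item $a_1 \, \omega \leq \hat{\omega} \leq a_2 \, \omega$ for some positive constants $a_1$ and $a_2$.
\end{itemize}
\end{theorem}

Brendle's proof is a continuity argument based on S.~Donaldson's Schauder theory for cone metrics \cite{Donaldson}. It involves bounds for the curvature of $\omega$ and its covariant derivative, a third order estimate up to $\Sigma$, and a study of the fourth derivatives of $u$. Jeffres, Mazzeo, and Rubinstein \cite{JMR} treated all cone angles by means of the edge calculus. Campana, Guenancia, and P\u{a}un \cite{CGP}, \cite{GP} and Yao \cite{Yao} obtained $\hat{\omega}$ as a limit of smooth metrics. This is a quicker route to the uniform equivalence, but the curvature bound then takes three more steps: H\"older continuity of the metric (\cite{GP}, \cite{Chen-Wang}), the conical Schauder estimate (\cite{Donaldson}; see also \cite{Guo-Song}, \cite{deBorbon-Edwards}), and an analysis of higher derivatives (\cite{Brendle}, \cite{Yin-Zheng}).

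We use none of these results. There are two simplifications. First, the uniform equivalence follows from the Schwarz lemma for a local defining function of $\Sigma$, in which the singular terms cancel. No curvature computation for $\omega$, or for a smoothing of $\omega$, is needed. Second, the three regularity steps are replaced by one iteration, which passes directly from $C^0$-closeness of the potential to the flat model to an expansion of order greater than four. For $\beta<\frac{1}{2}$, this expansion consists of a few explicit terms, all of which are compatible with bounded curvature.

The paper is organized as follows. Section \ref{smooth.theory} lists the classical results that we assume.

In Sections \ref{C0.estimate} and \ref{comparison}, we construct $\hat{\omega}$ and compare it with $\omega$. This part works for every $\beta \in (0,1)$. The regularized equation is the one in \cite{CGP}. Proposition \ref{rough.bound} is an argument from \cite{CDS} (compare \cite{JMR}), and the plan of improving it by a local estimate is due to Yao \cite{Yao}. Yao uses Moser iteration and an auxiliary cone angle for this purpose; we apply the maximum principle once, as in Yau's Schwarz lemma \cite{Yau-Schwarz}.

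In Section \ref{flat.cone}, we prove a maximum principle and an expansion for harmonic functions on the flat cone. The logarithmic barrier is a variant of a trick of Jeffres \cite{Jeffres}. The idea of bounding tangential derivatives and then working on normal disks appears in \cite{Brendle} and \cite{Yin-Zheng}.

In Section \ref{blow.up}, we show that $\hat{\omega}$ has a flat blow-up at each point of $\Sigma$. This could be deduced from the Liouville theorem of Chen and Wang \cite{Chen-Wang}, but we only need the subharmonicity of the trace of the metric (see \cite{Li-Li-Zhang} for a related argument in the smooth case).

Section \ref{curvature.estimate} contains the iteration, which follows the method of Caffarelli \cite{Caffarelli} and Savin \cite{Savin}. Approximation by generalized polynomials was used for linear equations on cones in \cite{Gui-Yin} and \cite{deBorbon-Edwards}. The closest nonlinear argument known to us is that of Chiu and Sz\'ekelyhidi \cite{Chiu-Szekelyhidi}, who use barriers to rule out concentration on the singular set, and obtain decay of order $2+\alpha$ for potentials of singular K\"ahler-Einstein metrics.

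The proof of Theorem \ref{main.theorem} is completed in Section \ref{proof.of.main.theorem}.

\section{Results from the smooth theory}

\label{smooth.theory}

For a K\"ahler metric $\eta$, we write $\Delta_\eta f = \tr_\eta(\ddb f)$. Besides textbook facts about linear elliptic equations \cite{Gilbarg-Trudinger} and plurisubharmonic functions, we use three results.

\begin{theorem}[S.T.~Yau \cite{Yau}]
\label{yau}
Every smooth positive volume form on $M$ with the same integral as $\omega_0^n$ is the volume form of a smooth K\"ahler metric $\omega_0 + \ddb \psi$.
\end{theorem}

\begin{proposition}[Chern-Lu inequality \cite{Lu}, \cite{Yau-Schwarz}]
\label{chern.lu}
Let $f: (X,\eta) \to (Y,\eta')$ be a holomorphic map between K\"ahler manifolds, and let $B \geq 0$ be an upper bound for the bisectional curvature of $\eta'$. Wherever $df \neq 0$, we have
\[\Delta_\eta \log \tr_\eta(f^*\eta') \geq \frac{\langle \Ric_\eta,f^*\eta' \rangle_\eta}{\tr_\eta(f^*\eta')} - B \, \tr_\eta(f^*\eta').\]
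\end{proposition}

\begin{proposition}
\label{interior}
Let $\varphi$ be a smooth real function on the unit ball $B_1 \subset \mathbb{C}^n$ such that $K^{-1} \leq (\varphi_{a\bar{b}}) \leq K$ and $\det(\varphi_{a\bar{b}}) = e^f$. Then $\|\varphi_{a\bar{b}}\|_{C^m(B_{1/2})}$ is bounded in terms of $n$, $m$, $K$, and $\|f\|_{C^{m+3}(B_1)}$.
\end{proposition}

Proposition \ref{interior} is the interior form of Calabi's third order estimate, followed by linear elliptic estimates; see \cite{Riebesehl-Schulz}, or \cite{Siu} for the Evans-Krylov approach.

\section{A $C^0$-estimate for the regularized equation}

\label{C0.estimate}

The form $\Theta = -\ddb \log |s|^2$ extends smoothly to $M$. By the assumption on $c_1(M)$, we have $\Ric_{\omega_0} - (1-\beta) \, \Theta = \ddb F$ for some $F \in C^\infty(M)$. We normalize $F$ so that
\[dV = e^F \, |s|^{2\beta-2} \, \omega_0^n\]
has the same integral as $\omega_0^n$. For $\eps \in (0,1]$, Theorem \ref{yau} provides a smooth K\"ahler metric $\omega_\eps = \omega_0 + \ddb \psi_\eps$ on $M$ with $\sup_M \psi_\eps = -1$ and
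\begin{equation}
\tag{$\star_\eps$}
\omega_\eps^n = c_\eps \, e^F \, (|s|^2+\eps)^{\beta-1} \, \omega_0^n.
\end{equation}
The normalizing constants $c_\eps$ decrease to $1$ as $\eps \to 0$. In this section and the next, all constants are independent of $\eps$.

The uniform bound for $\psi_\eps$ is a special case of a theorem of Ko\l odziej \cite{Kolodziej}. We give a direct proof: the usual Moser iteration (cf. \cite{Tian}, Section 5.1) applies, thanks to the following weighted Sobolev inequality.

\begin{lemma}
\label{sobolev}
There exists $\kappa>1$ such that $\|f\|_{L^{2\kappa}(dV)} \leq C \, \|f\|_{W^{1,2}(M,\omega_0)}$ for all $f \in C^\infty(M)$.
\end{lemma}

\textbf{Proof.}
Assume that $\|f\|_{W^{1,2}}=1$. On a disk in $\mathbb{C}$, the function $|\zeta|^{\beta-2}$ is integrable to some power greater than $1$, and $W^{1,2}$ embeds into $L^p$ for every finite $p$. Applying H\"older's inequality on disks transverse to $\Sigma$ and integrating along $\Sigma$, we obtain $\int_M f^2 \, |s|^{\beta-2} \, \omega_0^n \leq C$. The ordinary Sobolev inequality gives $\int_M |f|^p \, \omega_0^n \leq C$ for some $p>2$. Put $a = \frac{2-2\beta}{2-\beta} \in (0,1)$ and $2\kappa = 2a+p(1-a)$. Then
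\[|f|^{2\kappa} \, |s|^{2\beta-2} = (f^2 \, |s|^{\beta-2})^a \, (|f|^p)^{1-a},\]
and H\"older's inequality finishes the proof. \\

\begin{proposition}
\label{c0}
We have $\sup_M |\psi_\eps| \leq C$.
\end{proposition}

\textbf{Proof.}
Let $f = -\psi_\eps \geq 1$ and $p \geq 2$. Integration by parts gives
\begin{align*}
\int_M f^{p-1} \, (\omega_\eps^n - \omega_0^n)
&= (p-1) \sum_{m=0}^{n-1} \int_M f^{p-2} \, \sqrt{-1} \, \partial f \wedge \bar{\partial} f \wedge \omega_0^m \wedge \omega_\eps^{n-1-m} \\
&\geq \frac{4(p-1)}{np^2} \int_M |\partial (f^{p/2})|_{\omega_0}^2 \, \omega_0^n.
\end{align*}
Both $\omega_\eps^n$ and $\omega_0^n$ are bounded by $C \, dV$. Hence, Lemma \ref{sobolev} yields $\|f\|_{L^{\kappa p}(dV)} \leq (Cp)^{1/p} \, \|f\|_{L^p(dV)}$. We iterate this inequality, and then use that $|s|^{2\beta-2}$ is integrable to a power greater than $1$. For some finite $N$, we obtain
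\[\sup_M f \leq C \, \|f\|_{L^2(dV)} \leq C \, \|f\|_{L^N(\omega_0^n)} \leq C \, \Big ( \sup_M f \Big )^{1-\frac{1}{N}} \, \Big ( \int_M f \, \omega_0^n \Big )^{\frac{1}{N}}.\]
Since $\Delta_{\omega_0} f \leq n$ and $\inf_M f = 1$, the last integral is bounded by Green's formula. \\

\section{Comparison with the background metric}

\label{comparison}

Let $\ell = \log(|s|^2+\eps)$. Equation $(\star_\eps)$ implies
\begin{equation}
\label{ricci}
\Ric_{\omega_\eps} = (1-\beta) \, (\Theta + \ddb \ell).
\end{equation}
Away from $\Sigma$, the chain rule gives
\begin{equation}
\label{ell}
\ddb \ell = \frac{\eps \, |s|^2}{(|s|^2+\eps)^2} \, \sqrt{-1} \, \partial \log |s|^2 \wedge \bar{\partial} \log |s|^2 - \frac{|s|^2}{|s|^2+\eps} \, \Theta.
\end{equation}

\begin{proposition}
\label{rough.bound}
We have $\omega_0 \leq C \, \omega_\eps$.
\end{proposition}

\textbf{Proof.}
Let $T = \tr_{\omega_\eps} \omega_0$. By (\ref{ricci}) and (\ref{ell}), we have $\Ric_{\omega_\eps} \geq -C \, \omega_0$. Proposition \ref{chern.lu}, applied to the identity map, shows that $\Delta_{\omega_\eps} \log T \geq -N \, T$ for some constant $N>0$. As $\Delta_{\omega_\eps} \psi_\eps = n-T$, it follows that
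\[\Delta_{\omega_\eps} (\log T - (N+1) \, \psi_\eps) \geq T - n(N+1).\]
The maximum principle and Proposition \ref{c0} now give $T \leq C$. \\

Holomorphic coordinates $(z,\zeta) \in \mathbb{C}^{n-1} \times \mathbb{C}$ centered at a point of $\Sigma$ will be called adapted if $\Sigma = \{\zeta=0\}$. After scaling, we may assume that they are defined in a neighborhood of the closed unit ball.

\begin{proposition}
\label{normal.bound}
In adapted coordinates, we have $(|\zeta|^2+\eps)^{\beta-1} \, |d\zeta|_{\omega_\eps}^2 \leq C$ on the ball of radius $\frac{1}{2}$.
\end{proposition}

\textbf{Proof.}
The function to be estimated is comparable to $Q = e^{-(1-\beta)\ell} \, |d\zeta|_{\omega_\eps}^2$. At a given point, choose an $\omega_\eps$-unitary frame $e_1,\hdots,e_n$ whose first $n-1$ vectors span the kernel of $d\zeta$. The form $\partial \log |s|^2 - \frac{d\zeta}{\zeta}$ is smooth, and the vectors $e_j$ have bounded length with respect to $\omega_0$ by Proposition \ref{rough.bound}. Therefore, (\ref{ell}) gives $\ell_{j\bar{j}} \leq C$ for $j<n$. By continuity, this also holds on $\Sigma$. We now apply Proposition \ref{chern.lu} to the map $\zeta$, with flat target $\mathbb{C}$. Using (\ref{ricci}), we obtain
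\begin{align*}
\Delta_{\omega_\eps} \log Q
&\geq (\Ric_{\omega_\eps})_{n\bar{n}} - (1-\beta) \sum_{j=1}^n \ell_{j\bar{j}} \\
&= (1-\beta) \, \Big ( \Theta_{n\bar{n}} - \sum_{j=1}^{n-1} \ell_{j\bar{j}} \Big ) \geq -C.
\end{align*}
The point is that the unbounded term $\ell_{n\bar{n}}$ has dropped out. Next,
\[\Delta_{\omega_\eps} (|\zeta|^2+\eps)^\beta = \beta \, (\beta |\zeta|^2+\eps) \, (|\zeta|^2+\eps)^{\beta-2} \, |d\zeta|_{\omega_\eps}^2 \geq C^{-1} \, Q.\]
By Proposition \ref{rough.bound}, the function $\chi = 1-|z|^2-|\zeta|^2$ satisfies $\Delta_{\omega_\eps} \log \chi \geq -C \, \chi^{-2}$ in the unit ball. Altogether,
\[\Delta_{\omega_\eps} \big ( \log(\chi^2 Q) + (|\zeta|^2+\eps)^\beta \big ) \geq C^{-1} \, Q - C \, \chi^{-2}.\]
The function in parentheses has an interior maximum, at which $\chi^2 Q \leq C$. Hence $\chi^2 Q \leq C$ throughout the ball. \\

In adapted coordinates, the flat cone metric is $\Omega = \ddb (|z|^2+|\zeta|^{2\beta})$. We have
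\[\omega = (\omega_0 - \lambda\beta \, |s|^{2\beta} \, \Theta) + \lambda\beta^2 \, |s|^{2\beta} \, \sqrt{-1} \, \partial \log |s|^2 \wedge \bar{\partial} \log |s|^2.\]
As $\lambda$ is small, the first summand is comparable to $\omega_0$. Thus $\omega$ is uniformly equivalent to $\Omega$ near the origin.

\begin{corollary}
\label{existence}
There is a bounded function $\psi \in C^\infty(M \setminus \Sigma)$ such that $\hat{\omega} = \omega_0 + \ddb \psi$ is a K\"ahler metric with $\hat{\omega}^n = dV$. This metric is Ricci flat and uniformly equivalent to $\omega$.
\end{corollary}

\textbf{Proof.}
By Proposition \ref{rough.bound} and $(\star_\eps)$, the metrics $\omega_\eps$ are uniformly equivalent to $\omega_0$ on each compact subset of $M \setminus \Sigma$. By Propositions \ref{interior} and \ref{c0}, the functions $\psi_\eps$ converge in $C_{\mathrm{loc}}^\infty(M \setminus \Sigma)$ to a bounded function $\psi$ along some sequence $\eps \to 0$. The limit metric has volume form $dV$, so it is Ricci flat by the choice of $F$. Near a point of $\Sigma$, Propositions \ref{rough.bound} and \ref{normal.bound} give $\Omega \leq C \, \hat{\omega}$. Since $\hat{\omega}^n \leq C \, \Omega^n$, we also have $\hat{\omega} \leq C \, \Omega$. \\

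\section{Linear equations on the flat cone}

\label{flat.cone}

The rest of the argument is local. We assume from now on that $n \geq 2$ and $\beta<\frac{1}{2}$. On $\mathbb{C}^{n-1} \times \mathbb{C}$, we set
\[r = |\zeta|^\beta, \qquad q = |z|^2+r^2, \qquad \Phi_t(z,\zeta) = (tz,t^{1/\beta} \zeta),\]
and
\[U_t = \{|z|<t, \ 0<r<t\}, \qquad V_\tau = \{|z| \leq 1, \ 0<r \leq \tau\}.\]
These sets do not meet $\{\zeta=0\}$. Let $z_n = \zeta^\beta$ be a local branch. In the flat coordinates $z_1,\hdots,z_n$, the metric $\Omega = \ddb q$ is Euclidean, $r=|z_n|$, and $\Phi_t$ is multiplication by $t$. Subscripts $a,\bar{b},\hdots$ and the symbol $D^m$ refer to derivatives in these coordinates, and $\Delta v = \sum_a v_{a\bar{a}}$. Two branches differ by a rotation, so our estimates do not depend on the branch. An operator $Lv = \sum A^{a\bar{b}} \, v_{a\bar{b}}$ is called $K$-elliptic if $A$ is a Hermitian tensor field with eigenvalues in $[K^{-1},K]$.

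\begin{lemma}
\label{tube}
Let $L$ be $K$-elliptic, and let $v$ be a smooth function on $V_\tau$. Suppose that $v \leq 1$ and $Lv \geq -1$ on $V_\tau$, and that $v \leq 0$ where $r=\tau$. Then $v \leq C \tau^2$ on $V_\tau \cap \{|z| \leq \frac{1}{2}\}$, where $C=C(n,K)$.
\end{lemma}

\textbf{Proof.}
Fix a smooth function $\chi(z) \geq 0$ which vanishes for $|z| \leq \frac{1}{2}$ and equals $1$ for $|z|=1$. For $\eps>0$, consider
\[w = v - \chi - C \, (\tau^2-r^2) + \eps \, \log (r/\tau).\]
Since $L(r^2) \geq K^{-1}$ and $L \log r = 0$, we have $Lw>0$ for a suitable $C=C(n,K)$. Moreover, $w \leq 0$ where $|z|=1$ or $r=\tau$, and $w \to -\infty$ as $r \to 0$. Hence $w \leq 0$, and we let $\eps \to 0$. \\

Let $x \in \mathbb{R}^{2n-2}$ denote the real coordinates of $z$. By a monomial we mean one of the functions
\[x^I \, r^{2j}, \qquad x^I \, \re \zeta, \qquad x^I \, \im \zeta,\]
where $I$ is a multi-index and $j \geq 0$ is an integer. Monomials are homogeneous under $\Phi_t$, of degree $|I|+2j$ or $|I|+\frac{1}{\beta}$. Let $\mathcal{P}_d$ be the real span of the monomials of degree at most $d$, and let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. As $\frac{1}{\beta}>2$, the space $\mathcal{P}_2$ consists of polynomials in $(x,r^2)$, and each $P \in \mathcal{P}_4$ has the form
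\begin{equation}
\label{form.of.P}
P = \tilde{P}(x,r^2) + \re (\zeta \, l(x)),
\end{equation}
where $\tilde{P}$ is a polynomial and $l$ is a complex-valued affine function. We fix numbers $4<\mu<\nu$ such that no monomial has degree in $(4,\nu]$. In particular,
\[\nu < \nu_0 := \min \{5,2+\tfrac{1}{\beta}\} < \tfrac{2}{\beta}.\]

\begin{lemma}
\label{polynomials}
Let $P \in \mathcal{P}_4$ and $\|P\| \leq 1$. Then $P_{a\bar{b}}$, $P_{a\bar{b}c}$, and $P_{a\bar{b}c\bar{d}}$ are bounded by $C \, \|P\|$ on $U_1$. Moreover, for each $t \in (0,1]$ we can write
\[\big ( 1 - \det ((q+P)_{a\bar{b}}) \big ) \circ \Phi_t = S + E,\]
where $S \in \mathcal{P}_2$ and $|D^m E| \leq C_m \, \|P\|^2 \, t^{\nu-2} \, r^{-m}$ on $U_1$ for all $m \geq 0$.
\end{lemma}

\textbf{Proof.}
Let $i,j<n$. By (\ref{form.of.P}), the entries $P_{i\bar{j}}$ and $P_{n\bar{n}}$ belong to $\mathcal{P}_2$, while
\[P_{n\bar{j}} = \bar{z}_n \, l_j(x) + b_j \, \zeta/z_n\]
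with $l_j$ affine and $b_j$ constant. The function $\zeta/z_n = z_n^{1/\beta-1}$ is holomorphic, and its first derivative is bounded because $\beta<\frac{1}{2}$. This proves the first statement.

In the determinant, the mixed entries occur only through the products $P_{n\bar{j}} \, P_{i\bar{n}}$. Hence the determinant is a polynomial in $x$, $r^2$, $\zeta$, $\bar{\zeta}$, and $r^{2/\beta-2}$. The last three functions have degree at least $\frac{1}{\beta}$. Thus the terms of degree at most $2$ form an element of $\mathcal{P}_2$, and all other terms have degree at least $\min\{3,\frac{1}{\beta}\} > \nu-2$. The coefficients of the latter are $O(\|P\|^2)$, since the part of the determinant which is linear in $P$ equals $\Delta P \in \mathcal{P}_2$. Composing with $\Phi_t$ gives the second statement. \\

\begin{proposition}
\label{expansion}
Let $v$ be a smooth function on $U_1$ with $|v| \leq 1$, $\Delta v \in \mathcal{P}_2$, and $\|\Delta v\| \leq 1$. Then there exists $H \in \mathcal{P}_4$ such that $\|H\| \leq C$ and $\sup_{U_t} |v-H| \leq C \, t^\nu$ for all $t \in (0,1]$. Here $C$ is independent of $v$.
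\end{proposition}

\textbf{Proof.}
The Euclidean Laplacian maps polynomials of degree at most $4$ onto polynomials of degree at most $2$, and commutes with rotations of $z_n$. After subtracting a polynomial in $(x,r^2)$ and dividing by a constant, we may therefore assume that $\Delta v = 0$.

We claim that $|\partial_x^I v| \leq C_I$ on $U_{1/2}$ for every $I$. These derivatives are again harmonic, so it suffices to bound $w = \partial v/\partial x_i$ on $U_\rho$ for each $\rho<1$. By mollifying in $x$, we may assume that $w$ is bounded. Let $\chi$ be a smooth function of $(x,r^2)$ which equals $1$ on $U_\rho$ and vanishes outside $U_{(1+\rho)/2}$. Then $\Delta(\chi^2 w^2) \geq -C \, w^2$ and $\Delta(v^2) \geq \frac{1}{2} \, w^2$. Hence $\chi^2 w^2 + 2C \, v^2 + \eps \log r$ is subharmonic, and it tends to $-\infty$ as $r \to 0$. Applying the maximum principle and letting $\eps \to 0$, we obtain $\chi^2 w^2 \leq 2C$, independently of the mollification. This proves the claim.

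By Taylor's theorem,
\begin{equation}
\label{taylor}
v = \sum_{|I| \leq 4} \frac{x^I}{I!} \, \partial_x^I v(0,\zeta) + O(|x|^5)
\end{equation}
on $U_{1/2}$. Fix $I$, and put $f_j = (\partial_n \partial_{\bar{n}})^j \, \partial_x^I v(0,\cdot)$. The equation $\Delta v=0$ expresses $f_j$ through $x$-derivatives of $v$, so $f_0,\hdots,f_3$ are bounded on the punctured disk $\{0<r<\frac{1}{2}\}$. We apply Proposition \ref{disk} three times: to $f_2$, then to $f_1-c \, r^2$, and then to $f_0 - b \, r^2 - \frac{c}{4} \, r^4$. For every $\gamma \in (4,\nu_0)$, this gives in turn
\begin{align*}
f_2 &= c + O(r^{\gamma-4}), \\
f_1 &= b + c \, r^2 + O(r^{\gamma-2}), \\
f_0 &= a + \re(a' \zeta) + b \, r^2 + \tfrac{c}{4} \, r^4 + O(r^\gamma),
\end{align*}
with uniformly bounded coefficients and implied constants. In the first two lines, the term linear in $\zeta$ is part of the error, since $\gamma-2<\frac{1}{\beta}$. We insert the last line, with $\gamma=\nu$, into (\ref{taylor}), and let $H$ be the sum of the terms of degree at most $4$. The remaining monomials have degree greater than $\nu$. This proves the estimate for $t \leq \frac{1}{2}$, and it is trivial for $t>\frac{1}{2}$. \\

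\section{Blow-up at a point of $\Sigma$}

\label{blow.up}

Let $K \geq 2$. By a $K$-solution on $U_\rho$ we mean a bounded smooth real function $\varphi$ on $U_\rho$ such that
\begin{equation}
\label{MA}
\det(\varphi_{a\bar{b}}) = 1, \qquad K^{-1} \leq (\varphi_{a\bar{b}}) \leq K.
\end{equation}
These conditions are preserved by the rescaling $\varphi \mapsto t^{-2} \, \varphi \circ \Phi_t$.

\begin{proposition}
\label{flatness}
Let $\varphi$ be a $K$-solution on $U_\rho$. Then there are a linear automorphism $\Psi$ of $\mathbb{C}^n$ preserving $\{\zeta=0\}$, numbers $t_k \to 0$, and pluriharmonic functions $h_k$ such that the functions $t_k^{-2} \, \varphi \circ \Psi \circ \Phi_{t_k} - h_k$ are $K^2$-solutions on $U_2$ and converge to $q$ uniformly on $U_2$.
\end{proposition}

\textbf{Proof.}
Let $\varphi_k = t_k^{-2} \, \varphi \circ \Phi_{t_k}$. By Proposition \ref{interior}, we can choose $t_k \to 0$ so that the forms $\ddb \varphi_k$ converge in $C_{\mathrm{loc}}^\infty(\{\zeta \neq 0\})$ to a K\"ahler form $\sigma$. We first identify $\sigma$. Differentiating $\log \det(\varphi_{a\bar{b}}) = 0$ twice, we find that $T = \Delta \varphi$ satisfies
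\begin{equation}
\label{trace}
\sum \varphi^{a\bar{b}} \, T_{a\bar{b}} = \sum \varphi^{a\bar{d}} \, \varphi^{e\bar{b}} \, \varphi_{a\bar{b}c} \, \varphi_{e\bar{d}\bar{c}} \geq K^{-2} \sum |\varphi_{a\bar{b}c}|^2.
\end{equation}
Let $m$ be the upper limit of $T$ at the origin. The functions $T_k = \Delta \varphi_k = T \circ \Phi_{t_k}$ converge locally uniformly on $\{\zeta \neq 0\}$ to $T_\infty = \tr_\Omega \sigma$, and $T_\infty \leq m$.

Suppose that $T_\infty<m$ everywhere. Fix $\tau>0$ so that the bound $C\tau^2$ in Lemma \ref{tube} is less than $\frac{1}{2}$. There exists $\eps>0$ such that, for large $k$, we have $T_k \leq m-\eps$ on the compact set $\{|z| \leq 1, \ r=\tau\}$ and $T_k \leq m+\eps$ on $V_\tau$. By (\ref{trace}), Lemma \ref{tube} applies to $(T_k-m+\eps)/(2\eps)$. But this function has upper limit $\frac{1}{2}$ at the origin, a contradiction.

Thus $T_\infty$ attains the value $m$. Inequality (\ref{trace}) passes to the limit, so $T_\infty$ is constant by the strong maximum principle. By (\ref{trace}) again, $\sigma$ has constant coefficients in flat coordinates. A loop around $\{\zeta=0\}$ multiplies $z_n$ by $e^{2\pi\sqrt{-1}\beta} \neq 1$, which forces $\sigma_{n\bar{j}}=0$ for $j<n$. Consequently, $\Psi^*\sigma = \Omega$ for a linear map of the form $\Psi(z,\zeta) = (Az,b\zeta)$ with $b>0$. This map commutes with $\Phi_t$. Since $\sigma^n=\Omega^n$ and $K^{-1} \, \Omega \leq \sigma \leq K \, \Omega$, the function $\varphi \circ \Psi$ is a $K^2$-solution near the origin. We replace $\varphi$ by $\varphi \circ \Psi$ and $K$ by $K^2$, so that $\sigma=\Omega$.

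It remains to pass from forms to potentials. Here we use the coordinates $(z,\zeta)$, and a Euclidean ball $B$ containing the closure of $U_2$. Let $w_k = \varphi_k-q$, with $k$ large. The functions $Kq \pm w_k$ are bounded and plurisubharmonic on $B \setminus \{\zeta=0\}$, so they have plurisubharmonic extensions to $B$. Hence $-K \, \Omega \leq \ddb w_k \leq K \, \Omega$ as currents on $B$. Since $\Omega$ has integrable coefficients, dominated convergence shows that $\ddb w_k \to 0$ in $L^1(B)$.

Let $N_k$ be the Newtonian potential over $B$ of the Euclidean Laplacian of $w_k$. Then $N_k \to 0$ in $L^1(B)$. The forms $\ddb(w_k-N_k)$ have harmonic coefficients and tend to $0$ as distributions, hence in $C_{\mathrm{loc}}^\infty(B)$. By the $\partial\bar{\partial}$-lemma on $B$ and the open mapping theorem, they have potentials which tend to $0$ in $C_{\mathrm{loc}}^\infty(B)$. Thus there are pluriharmonic functions $h_k$ on $B$ with $w_k-h_k \to 0$ in $L_{\mathrm{loc}}^1(B)$. For $y \in U_2$ and small $\eps>0$, the mean value inequality for $Kq \pm (w_k-h_k)$ gives
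\[|w_k-h_k|(y) \leq K \, \operatorname*{osc}_{B_\eps(y)} q + \frac{1}{|B_\eps(y)|} \int_{B_\eps(y)} |w_k-h_k|.\]
Letting first $k \to \infty$ and then $\eps \to 0$, we conclude that $w_k-h_k \to 0$ uniformly on $U_2$. \\

\section{An estimate for the curvature tensor}

\label{curvature.estimate}

In this section, constants depend only on $n$, $\beta$, $\mu$, $\nu$, and $K$, unless otherwise indicated. We consider a $K$-solution $\varphi$ on $U_1$, a scale $t \in (0,1]$, and an element $P \in \mathcal{P}_4$ such that
\begin{equation}
\label{hypothesis}
\sup_{U_t} |\varphi-q-P| \leq \delta \, t^\mu, \qquad \|P\| \leq \delta^{2/3}.
\end{equation}
We always take $\delta \in (0,1)$ so small that $\frac{1}{2} \leq ((q+P)_{a\bar{b}}) \leq 2$ on $U_1$. The rescaled error
\[v = \delta^{-1} \, t^{-\mu} \, (\varphi-q-P) \circ \Phi_t\]
satisfies $|v| \leq 1$ on $U_1$. The matrices $G_0 = ((q+P)_{a\bar{b}}) \circ \Phi_t$ and $G_1 = (\varphi_{a\bar{b}}) \circ \Phi_t$ are related by
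\begin{equation}
\label{difference}
G_1-G_0 = \delta \, t^{\mu-2} \, (v_{a\bar{b}}).
\end{equation}
Let $L$ be the operator whose coefficient matrix is the average of the cofactor matrices along the segment from $G_0$ to $G_1$. Then $L$ is $K^{n-1}$-elliptic, and $\delta \, t^{\mu-2} \, Lv = \det G_1 - \det G_0 = 1-\det G_0$. Lemma \ref{polynomials} therefore gives
\begin{equation}
\label{linear.equation}
Lv = S+E, \qquad S \in \mathcal{P}_2, \qquad |D^m E| \leq C_m \, \delta^{1/3} \, r^{-m}
\end{equation}
on $U_1$.

\begin{lemma}
\label{compactness}
We have $\|S\| \leq C_0$. Moreover, $\|v\|_{C^m(W)} \leq C(m,W)$ for every $m$ and every compact set $W \subset U_1$.
\end{lemma}

\textbf{Proof.}
By Proposition \ref{interior}, the coefficients of $L$ are bounded in $C^m$ on each compact subset of $U_1$. Fix finitely many test functions $\chi_i$, supported in a small ball in $U_1$, such that the functionals $S \mapsto \int \chi_i \, S$ span the dual of $\mathcal{P}_2$. The integrals
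\[\int \chi_i \, S = \int v \, L^*\chi_i - \int \chi_i \, E\]
are bounded, so $\|S\| \leq C_0$. The second statement now follows from the ordinary interior Schauder estimates, applied away from $\{\zeta=0\}$. \\

\begin{proposition}
\label{improvement}
There are constants $\theta \in (0,\frac{1}{4})$, $\delta_0>0$, and $C_1$ with the following property. If (\ref{hypothesis}) holds with $\delta \leq \delta_0$, then there exists $P' \in \mathcal{P}_4$ such that
\[\sup_{U_{\theta t}} |\varphi-q-P'| \leq \delta \, (\theta t)^\mu, \qquad \|P'-P\| \leq C_1 \, \delta \, t^{\mu-4}.\]
\end{proposition}

\textbf{Proof.}
Let $C_1$ be $1+C_0$ times the constant in Proposition \ref{expansion}. Since $\nu>\mu$, we can fix $\theta \in (0,\frac{1}{4})$ with $C_1 \, (2\theta)^\nu \leq \frac{1}{3} \, \theta^\mu$. It suffices to find $H \in \mathcal{P}_4$ such that
\begin{equation}
\label{goal}
\sup_{U_\theta} |v-H| \leq \theta^\mu, \qquad \|H\| \leq C_1,
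\end{equation}
for we may then take $P' = P + \delta \, t^\mu \, H \circ \Phi_{1/t}$.

Suppose that no such $H$ exists for a sequence $(\varphi_k,P_k,t_k,\delta_k)$ with $\delta_k \to 0$. By Lemma \ref{compactness}, we may assume that $S_k \to S_\infty$ in $\mathcal{P}_2$ and $v_k \to v_\infty$ in $C_{\mathrm{loc}}^\infty(U_1)$. In view of (\ref{hypothesis}) and (\ref{difference}), the matrices $G_0$ and $G_1$ converge to the identity, locally uniformly on $U_1$. Hence (\ref{linear.equation}) yields $\Delta v_\infty = S_\infty$. By Proposition \ref{expansion}, there exists $H \in \mathcal{P}_4$ with $\|H\| \leq C_1$ and $|v_\infty-H| \leq \frac{1}{3} \, \theta^\mu$ on $U_{2\theta}$.

We now transfer this bound to $v_k$, up to the singular set. Let $w_k = (v_k-H) \circ \Phi_{2\theta}$, and let $L_k'$ be obtained from $L_k$ by composing the coefficients with $\Phi_{2\theta}$. By (\ref{linear.equation}) and Lemmas \ref{polynomials} and \ref{compactness}, we have $|w_k| \leq N$ and $|L_k' w_k| \leq N$ on $V_1$, where $N$ is independent of $k$. Fix $\tau \in (0,1)$. For large $k$, we have $|w_k| \leq \frac{2}{3} \, \theta^\mu$ on the compact set $\{|z| \leq 1, \ \tau \leq r \leq 1\}$. Applying Lemma \ref{tube} to the two functions $(\pm w_k - \frac{2}{3} \, \theta^\mu)/N$, we obtain
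\[\sup_{U_\theta} |v_k-H| = \sup_{U_{1/2}} |w_k| \leq \tfrac{2}{3} \, \theta^\mu + CN\tau^2.\]
If $\tau$ is small enough, then (\ref{goal}) holds for large $k$. This is a contradiction. \\

\begin{corollary}
\label{bounded.curvature}
There exists $\delta>0$ with the following property. If $\varphi$ is a $K$-solution on $U_2$ with $|\varphi-q| \leq \delta$, then the metric $\ddb \varphi$ has bounded curvature on $U_{1/2}$.
\end{corollary}

\textbf{Proof.}
Choose $\delta \leq \delta_0$ so that $C_1 \, \delta \sum_{k \geq 0} \theta^{k(\mu-4)} \leq \delta^{2/3}$. Let $(z,\zeta) \in U_{1/2}$. A translation in $z$ changes $q$ by a pluriharmonic function. We may therefore assume that $z=0$ and $|\varphi-q| \leq \delta$ on $U_1$. Starting from $P_0=0$, Proposition \ref{improvement} produces a sequence $P_k \in \mathcal{P}_4$ such that (\ref{hypothesis}) holds with $P=P_k$ and $t=\theta^k$. The bound $\|P_k\| \leq \delta^{2/3}$ persists by our choice of $\delta$.

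Now choose $k$ so that $\frac{1}{2} \, \theta^{k+1} \leq |\zeta|^\beta \leq \frac{1}{2} \, \theta^k$. Lemma \ref{compactness}, with $W = \{z=0, \ \frac{\theta}{2} \leq r \leq \frac{1}{2}\}$, shows that
\[|D^m(\varphi-q-P_k)|(0,\zeta) \leq C \, \theta^{k(\mu-m)} \leq C\]
for $m=3,4$. By Lemma \ref{polynomials}, the derivatives $\varphi_{a\bar{b}c}$ and $\varphi_{a\bar{b}c\bar{d}}$ are thus bounded at $(0,\zeta)$ by a uniform constant. The same is then true of
\[R_{a\bar{b}c\bar{d}} = -\varphi_{a\bar{b}c\bar{d}} + \sum \varphi^{e\bar{f}} \, \varphi_{a\bar{f}c} \, \varphi_{e\bar{b}\bar{d}}.\]

\section{Proof of Theorem \ref{main.theorem}}

\label{proof.of.main.theorem}

Let $\hat{\omega}$ and $\psi$ be as in Corollary \ref{existence}, and put $u = \psi - \lambda \, |s|^{2\beta}$. Only the curvature bound is left to prove. For $n=1$, a Ricci flat metric is flat. So let $n \geq 2$. Since $M$ is compact, it suffices to bound the curvature near a given point $p \in \Sigma$.

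In adapted coordinates centered at $p$, we have $\hat{\omega}^n = dV = e^f \, \Omega^n$, where $f$ is smooth across $\Sigma$. Both metrics are Ricci flat, so $f$ is pluriharmonic. Hence $e^f = |J|^2$ near $p$ for a nowhere vanishing holomorphic function $J$. We replace the coordinate $z_1$ by
\[\int_0^{z_1} J(w,z_2,\hdots,z_{n-1},\zeta) \, dw.\]
The new coordinates are again adapted, and in them $\hat{\omega}^n = \Omega^n$. Let $\varphi$ be the sum of $\psi$ and a smooth local potential for $\omega_0$. Then $\hat{\omega} = \ddb \varphi$, and Corollary \ref{existence} shows that $\varphi$ is a $K$-solution on $U_\rho$ for some $K$ and $\rho$.

By Proposition \ref{flatness}, we can fix $k$ so that $t_k^{-2} \, \varphi \circ \Psi \circ \Phi_{t_k} - h_k$ satisfies the hypothesis of Corollary \ref{bounded.curvature}, with $K^2$ in place of $K$. Consequently, the metric $t_k^{-2} \, (\Psi \circ \Phi_{t_k})^* \hat{\omega}$ has bounded curvature on $U_{1/2}$. The set $\Psi(\Phi_{t_k}(U_{1/2}))$ is the complement of $\Sigma$ in a neighborhood of $p$, so the curvature of $\hat{\omega}$ is bounded near $p$. Theorem \ref{main.theorem} is proved.

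\appendix

\section{An estimate on the punctured disk}

\begin{proposition}
\label{disk}
Let $0<\gamma'<\gamma \leq \frac{2}{\beta}$. Suppose that $f$ is a smooth real function on $\{\zeta \in \mathbb{C}: 0<r<\frac{1}{2}\}$ with $|f| \leq 1$ and $|f_{n\bar{n}}| \leq r^{\gamma-2}$. Then there exist $a \in \mathbb{R}$ and $a' \in \mathbb{C}$ such that
\[|a|+|a'| \leq C, \qquad |f - a - \re(a'\zeta)| \leq C \, r^{\gamma'},\]
where $C=C(\beta,\gamma,\gamma')$.
\end{proposition}

\textbf{Proof.}
In the coordinate $\zeta$, we have
\[|f_{\zeta\bar{\zeta}}| = \beta^2 \, |\zeta|^{2\beta-2} \, |f_{n\bar{n}}| \leq |\zeta|^{\beta\gamma-2}.\]
Choose $p \in (1,\infty)$, $p \neq 2$, such that $\beta\gamma' < 2-\frac{2}{p} < \beta\gamma$. Then the Euclidean Laplacian of $f$ is bounded in $L^p$, so its Newtonian potential is bounded in $W^{2,p}$. The difference between $f$ and this potential is bounded and harmonic on the punctured disk, and hence extends harmonically. Thus $f$ is bounded in $W^{2,p}$ on a smaller disk. In two dimensions, $W^{2,p}$ embeds into $C^{0,2-2/p}$ if $p<2$, and into $C^{1,1-2/p}$ if $p>2$. The Taylor polynomial of $f$ at the origin, of order $0$ or $1$ respectively, therefore approximates $f$ to within $C \, |\zeta|^{2-2/p} \leq C \, r^{\gamma'}$. Outside the smaller disk, the estimate is trivial.

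\end{document}
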